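\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\df}{\nabla\! f}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Sharp Tradeoff Between Speed and Relative Gradient Noise\\ Near the Triple Momentum Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much relative gradient noise a first-order method can tolerate while converging at nearly the optimal rate on smooth strongly convex functions with condition ratio $\kappa$. For every $\rho\in[1-1/\sqrt\kappa,\,1-1/\kappa]$, we give a closed-form momentum method that retains the rate $\rho$ up to an explicit noise level. For $\rho\le1-0.99/\sqrt\kappa$, we prove that no deterministic method using the noisy gradients improves this level by more than a factor $1+O(\kappa^{-1/4})$. Thus, at noise level $\delta=d\kappa^{-1/4}$ with $d\le0.014$, the best possible rate is $1-(c+o(1))/\sqrt\kappa$, where $c+d\sqrt{c/2}=1$. In particular, the exponent of the Triple Momentum Method can be retained asymptotically if and only if $\delta=o(\kappa^{-1/4})$.
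\end{abstract}

\section{Introduction}

We study the problem
\[
\min_{x\in\R^n} f(x)
\]
for an $m$-strongly convex and $L$-smooth function $f$ with minimizer $x_\star$. A method has rate $\rho$ if $\norm{x_k-x_\star}$ is bounded by a constant times $\rho^k$. With $\kappa=L/m$, the Gradient Method with stepsize $1/L$ has rate $1-1/\kappa$. The Triple Momentum Method~\cite{tmm} has rate $1-1/\sqrt\kappa$, and Drori and Taylor~\cite{dt} proved that this rate is optimal in high dimension.

These rates assume exact gradients. In the relative noise model of Polyak~\cite{polyak}, a query at $y_k$ returns
\begin{equation}\label{eq:noise}
u_k=\df(y_k)+r_k,\qquad \norm{r_k}\le\delta\,\norm{\df(y_k)},
\end{equation}
where $r_k$ is otherwise arbitrary. Lessard, Recht, and Packard~\cite{lrp} observed numerically that speed competes with tolerance to such noise. To navigate this tradeoff, Cyrus, Hu, Van Scoy, and Lessard~\cite{rmm} designed the Robust Momentum Method. Their main theorem states that it attains any prescribed rate $\rho\in[1-1/\sqrt\kappa,\,1-1/\kappa]$ when $\delta=0$. Their evidence for $\delta>0$ is numerical.

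Several guarantees under noise have appeared since. Gannot~\cite{gannot} found an explicit rate for the Triple Momentum Method when $\delta$ is below about $1/(4\sqrt\kappa)$. Rates of the form $1-\Omega(1/\sqrt\kappa)$ were obtained for $\delta=O(\kappa^{-1/2})$ in~\cite{kornilov,vasin25}, and acceleration was extended to $\delta=O(\kappa^{-1/4})$ by Vasin, Tyurin, and Gasnikov~\cite{vtg}. In the other direction, Vasin and Gasnikov~\cite{vg} used quadratics to show that linear-span methods lose a constant factor in the exponent once $\delta=\Omega(1/\ln\kappa)$. To our knowledge, neither the noise level at which the optimal exponent starts to deteriorate nor the size of the loss was known.

We settle both questions for deterministic methods. A new tuning of the momentum recursion satisfies the conclusion of~\cite{rmm}, over the same range of $\rho$, in the presence of noise. A lower bound then shows that near the fast end of this range its noise tolerance is asymptotically optimal, including the constant.

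\paragraph{Notation.}
We write $\F(m,L)$ for the class of $m$-strongly convex, $L$-smooth functions, with $0<m<L$. Throughout,
\[
s:=1/\sqrt\kappa,\qquad \rho_0:=1-s,\qquad \theta:=\rho^2-\rho_0^2 .
\]
A \emph{deterministic first-order method} is given $x_0,m,L,\delta$. It chooses each query $y_k$ as an arbitrary function of $u_0,\dots,u_{k-1}$, and its output $x_N$ as an arbitrary function of $u_0,\dots,u_{N-1}$.

\section{Main result}

\subsection{Retuned momentum method}

We use the same recursion as~\cite{tmm,rmm}, driven by the measurements~\eqref{eq:noise} and started from any $x_0,x_{-1}\in\R^n$:
\begin{equation}\label{eq:algo}
x_{k+1}=x_k+\beta(x_k-x_{k-1})-\alpha u_k,\qquad y_k=x_k+\gamma(x_k-x_{k-1}).
\end{equation}
For a target rate $\rho$, our tuning is
\begin{equation}\label{eq:params}
\alpha=\frac{1-\rho^2}{\sqrt{mL}},\qquad
\beta=\frac{\sqrt\kappa\,\rho^2}{\sqrt\kappa+1},\qquad
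\gamma=\frac{\rho^2}{(\sqrt\kappa+1)(1-\rho^2)}.
\end{equation}

\begin{thm}\label{thm:upper}
Suppose $f\in\F(m,L)$, $\rho\in[1-1/\sqrt\kappa,\,1-1/\kappa]$, and
\begin{equation}\label{eq:upper}
\delta\le\frac{\rho^2-\rho_0^2}{\sqrt{1-\rho^2}+6/\sqrt\kappa}.
\end{equation}
For every noise sequence obeying~\eqref{eq:noise}, the method~\eqref{eq:algo}--\eqref{eq:params} satisfies
\[
\norm{x_k-x_\star}\le C\rho^k\max\{\norm{x_0-x_\star},\norm{x_{-1}-x_\star}\}\qquad\text{for }k\ge0,
\]
where $C$ depends only on $\kappa$ and $\rho$.
\end{thm}

\begin{thm}\label{thm:lower}
Suppose $\kappa\ge10^4$, $\rho\in[1-1/\sqrt\kappa,\,1-0.99/\sqrt\kappa]$, and
\begin{equation}\label{eq:lower}
\delta\ge\frac{\rho^2-\rho_0^2}{\sqrt{1-\rho^2}-1/\sqrt\kappa}.
\end{equation}
For every $N\ge1$, every $n\ge2N+2$, and every deterministic first-order method on $\R^n$, there exist $f\in\F(m,L)$ and noise obeying~\eqref{eq:noise} such that
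\[
\norm{x_N-x_\star}\ge\tfrac12\rho^N\norm{x_0-x_\star}>0 .
\]
\end{thm}

The proofs are in Sections~\ref{sec:upper} and~\ref{sec:lower}. Three cases illustrate the two statements.
\begin{itemize}
\item At $\rho=\rho_0$, both noise levels vanish. The tuning~\eqref{eq:params} is the Triple Momentum Method, and Theorem~\ref{thm:lower} recovers the optimality of its rate~\cite{dt}.
\item For $\rho_0<\rho\le1-0.99/\sqrt\kappa$, the term $\sqrt{1-\rho^2}$ has order $\kappa^{-1/4}$. The levels in~\eqref{eq:upper} and~\eqref{eq:lower} therefore agree up to a factor $1+O(\kappa^{-1/4})$.
\item At $\rho=1-1/\kappa$, the level in~\eqref{eq:upper} tends to $2/(6+\sqrt2)\approx0.27$ as $\kappa\to\infty$.
\end{itemize}

\subsection{Convergence rate proof}\label{sec:upper}

After scaling and translating $f$, we may assume $m=1$, $L=\kappa$, $x_\star=0$, and $f(0)=0$. Define
\[
v_k:=y_k-\df(y_k),\qquad p_k:=y_k-s^2\df(y_k)=(1-s^2)y_k+s^2v_k .
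\]
Our starting point is the following inequality from~\cite[\S2.2]{rmm}, which builds on~\cite{lrp}. We have divided it by $\kappa$.

\begin{prop}\label{prop:iqc}
For any sequence $\{y_k\}$, let $q_k:=(1-s^2)\bigl(f(y_k)-\frac12\norm{y_k}^2\bigr)-\frac{s^2}{2}\norm{v_k}^2$. Then $q_k\ge0$ and, for $0\le\rho\le1$,
\[
q_k-\rho^2q_{k-1}\le-v_k^\tp(p_k-\rho^2p_{k-1}).
\]
\end{prop}

Introduce the constants
\[
\tau:=1-\rho^2-s^2,\qquad \lambda:=\frac{\tau}{2s\rho_0},\qquad \nu:=1-\lambda=\frac{\theta}{2s\rho_0}.
\]
Since $\rho\le1-s^2$, we have $\tau\ge s^2(1-s^2)\ge s^2\rho_0^2$. Note also that $\lambda\theta=\nu\tau$.

\begin{lem}\label{lem:diss}
Let $z_k:=(x_k-\rho^2x_{k-1})/(1-\rho^2)$ and $V_k:=\lambda\norm{z_k}^2+q_{k-1}$. For $k\ge1$, the method~\eqref{eq:algo}--\eqref{eq:params} satisfies
\begin{equation}\label{eq:diss}
V_{k+1}-\rho^2V_k+\nu\bigl(\tau\norm{z_k}^2+s^2\norm{v_k}^2\bigr)
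\le-2\lambda s\,z_{k+1}^\tp r_k+\rho^2s^2\,v_k^\tp r_{k-1}.
\end{equation}
\end{lem}

\begin{proof}
With $m=1$, the parameters are $\alpha=s(1-\rho^2)$, $\beta=\rho^2/(1+s)$, and $\gamma=s\beta/(1-\rho^2)$. Substituting them into~\eqref{eq:algo} gives
\begin{equation}\label{eq:state}
y_k=\frac{x_k+sz_k}{1+s},\qquad z_{k+1}=\rho_0z_k+s(v_k-r_k).
\end{equation}
The first equation yields $p_k=\rho_0(x_k+sz_k)+s^2v_k$. Using the second at time $k-1$, we obtain
\begin{align*}
p_k-\rho^2p_{k-1}
&=\rho_0(1-\rho^2+s)z_k+s^2v_k-\rho^2s(\rho_0z_{k-1}+sv_{k-1})\\
&=\tau z_k+s^2v_k-\rho^2s^2r_{k-1}.
\end{align*}
Proposition~\ref{prop:iqc} therefore gives
\[
q_k-\rho^2q_{k-1}\le-\tau v_k^\tp z_k-s^2\norm{v_k}^2+\rho^2s^2v_k^\tp r_{k-1}.
\]
Squaring $z_{k+1}+sr_k=\rho_0z_k+sv_k$ and dropping the term $\norm{r_k}^2$ gives
\[
\lambda\norm{z_{k+1}}^2\le\lambda\rho_0^2\norm{z_k}^2+\tau v_k^\tp z_k+\lambda s^2\norm{v_k}^2-2\lambda s\,z_{k+1}^\tp r_k.
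\]
Add the last two inequalities and use $\lambda\theta=\nu\tau$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:upper}.}
In this proof, $M$ denotes a quantity of the form $C(\kappa,\rho)\max\{\norm{x_0},\norm{x_{-1}}\}$, where $C$ may change between occurrences. Smoothness and $\delta<1$ give $V_1+\norm{z_0}^2+\norm{v_0}^2\le M^2$.

If $\theta=0$, then $\delta=0$ and~\eqref{eq:diss} gives $\norm{z_k}\le M\rho^k$. The result follows from $x_k=\rho^2x_{k-1}+(1-\rho^2)z_k$.

Now let $\theta>0$ and fix $N\ge1$. Write $X,Y,W,R$ for the weighted norms $(\sum_{k=0}^N\rho^{-2k}\norm{\cdot}^2)^{1/2}$ of the sequences $x,y,v,r$. Let $Z$ be the same norm of $z$, with the sum extended to $N+1$. The recursion for $x_k$ gives $X\le\rho X+(1-\rho^2)Z+M$. Together with~\eqref{eq:state} and $\df(y_k)=y_k-v_k$, this yields
\begin{equation}\label{eq:gains}
X\le2Z+M,\qquad Y\le2Z+M,\qquad R\le\delta(W+2Z+M).
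\end{equation}
Multiply~\eqref{eq:diss} by $\rho^{-2k}$ and sum over $1\le k\le N$. The terminal term supplies the last summand of $Z^2$, because $V_{N+1}\ge\lambda\norm{z_{N+1}}^2$ and $\lambda\rho^2\ge\nu\tau$. By the Cauchy--Schwarz inequality,
\[
\nu(\tau Z^2+s^2W^2)\le M^2+\rho R\,(2\lambda sZ+s^2W).
\]
Set $a:=\sqrt\tau Z$ and $b:=sW$. Multiplying by $2s\rho_0$ and applying~\eqref{eq:gains}, we find
\[
\theta(a^2+b^2)\le M^2+M(a+b)+2\rho\delta\Bigl(b+\frac{2sa}{\sqrt\tau}\Bigr)\bigl(\sqrt\tau\,a+\rho_0sb\bigr).
\]
Since $\sqrt\tau\ge\rho_0s$,
\[
2\Bigl(b+\frac{2sa}{\sqrt\tau}\Bigr)\bigl(\sqrt\tau\,a+\rho_0sb\bigr)
\le4sa^2+2sb^2+2(\sqrt\tau+2s)ab\le(\sqrt\tau+6s)(a^2+b^2).
\]
By~\eqref{eq:upper}, $\delta(\sqrt\tau+6s)\le\theta$. Hence $(1-\rho)\theta(a^2+b^2)\le M^2+M(a+b)$, so $Z\le M$. Finally, $\norm{x_N}\le\rho^NX\le M\rho^N$ by~\eqref{eq:gains}. \qed

\subsection{Lower bound proof}\label{sec:lower}

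We again take $m=1$ and $L=\kappa$, and now translate so that $x_0=0$. We use a resisting oracle~\cite{ny}. As in~\cite{dt}, the hard function is built from a smoothed maximum of affine functions, and each query reveals one new direction.

The additional idea is to let an old gradient have components along directions that were still unrevealed when it was measured. The noise conceals these components. A method could try to expose them by querying a point where many affine pieces are tied, since the gradient there is a short average. We keep enough slack to answer such queries with other affine functions, which we call guards. These queries make less progress, and the saving pays for giving up the concealed components of at most four pieces.

The first step converts a convex function into a member of $\F(1,\kappa)$.

\begin{prop}\label{prop:env}
Let $\psi:\R^n\to\R$ be convex and define
\[
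f(y):=\min_x\ \frac{\psi(x)+\frac12\norm{x}^2}{1-s^2}+\frac\kappa2\norm{x-y}^2 .
\]
Then $f\in\F(1,\kappa)$. If $p=(1-s^2)y+s^2v$ and $-(v+h)\in\partial\psi(p)$, then $\norm{\df(y)-(y-v)}\le\norm h$.
\end{prop}

\begin{proof}
We use standard properties of Moreau envelopes~\cite{bc}. The function $f$ is the envelope, with parameter $s^2$, of a $(1-s^2)^{-1}$-strongly convex function. It is thus $\kappa$-smooth and strongly convex with modulus $((1-s^2)+s^2)^{-1}=1$. Its gradient is $\df(y)=\kappa\bigl(y-P((1-s^2)y)\bigr)$, where $P$ is the proximal map of $s^2\psi$. The hypotheses say that $p=P((1-s^2)y-s^2h)$ and $y-v=\kappa(y-p)$. The claim follows because $P$ is nonexpansive.
\end{proof}

Fix $\kappa$ and $\rho$ as in Theorem~\ref{thm:lower}, and define
\[
\eta:=\frac1{32},\qquad \mu:=\frac{\theta}{s\rho^2},\qquad
D_k:=\frac{(2-s)\rho^{2k}}{1-\rho^2},\qquad E_k:=\frac{\mu\rho^{2k}}{1-\rho^2}.
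\]
The hypotheses give $s\le0.01$, $\rho^2\ge0.98$, $1-\rho^2\ge0.99s(2-s)\ge s$, and $\theta\le0.01s(2-s)$. Consequently,
\begin{equation}\label{eq:DE}
D_k-D_{k+1}=(2-s)\rho^{2k},\quad
E_k-E_{k+1}=\mu\rho^{2k},\quad
D_k-E_{k+1}=\frac{\rho^{2k}}{s},\quad
E_k\le\frac{\rho^{2k}}{96s}.
\end{equation}

\paragraph{The state of the oracle.}
On receiving the query $y_k$, the oracle picks a unit vector $e_k$ orthogonal to $y_0,\dots,y_k$ and $e_0,\dots,e_{k-1}$. We write $x[j]:=e_j^\tp x$. At time $k$, just before this query, the oracle stores the following objects.
\begin{itemize}
\item For each $j<k$, a point $p_j\in\operatorname{span}\{y_j,e_0,\dots,e_j\}$ with $p_j[i]\ge0$ for $i\le j$. Thus $p_j[i]=0$ for every later $i$.
\item Affine functions $\ell_0,\dots,\ell_{k-1}$, and an affine function $\Lambda(x)=\Lambda(0)-z^\tp x$. The vectors $-\nabla\ell_j$ and $z$ are nonnegative combinations of $e_0,\dots,e_{k-1}$.
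\item Weights $w_j\in\{0\}\cup[\frac12,1]$ for $j<k$. The index $j$ is \emph{live} if $w_j>0$.
\end{itemize}
Let $J_{ab}$ be the number of live indices strictly between $a$ and $b$, and let $\bar J_{ab}:=\min\{J_{ab},1/s\}$. The \emph{slacks at $p_i$} are
\[
\sigma_j:=\ell_i(p_i)-\ell_j(p_i),\qquad \sigma_\Lambda:=\ell_i(p_i)-\Lambda(p_i).
\]
The oracle maintains four invariants.
\begin{itemize}
\item[(I1)] At every stored point, all slacks are nonnegative.
\item[(I2)] At every stored point, $\sigma_a+\sigma_b\ge\eta\rho^{2k}\bar J_{ab}$ for all live $a<b$, and $\sigma_a+\frac12\sigma_\Lambda\ge\eta\rho^{2k}\bar J_{ak}$ for all live $a$.
\item[(I3)] $\Lambda(z)-\ell_j(z)\ge D_k-w_jE_k$ for all $j<k$.
\item[(I4)] $z[j]\le1.05\rho^j$ for all $j<k$. If $j$ is live, then $z[j]\le1.03\rho^j$ and $-\nabla\ell_j[j]\ge w_j\rho^j/s$.
\end{itemize}
They hold at time $0$ with $\Lambda=0$.

\begin{lem}\label{lem:step}
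Suppose the invariants hold at time $k$. For any query $y_k$, the state can be updated so that they hold at time $k+1$ and the following are true.
\begin{enumerate}
\item The new objects satisfy $p_k=(1-s^2)y_k+s^2v_k$, where $v_k:=-\nabla\ell_k$.
\item For $j<k$, the weight $w_j$ is either unchanged or set to zero. The only change to $\ell_j$ is the subtraction of $\mu w_j\rho^kx[k]$, with the updated $w_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Divide all points and slopes by $\rho^k$, and all function values, including $D_j$ and $E_j$, by $\rho^{2k}$. We keep the same symbols. In effect $\rho^j$ is replaced by $\rho^{j-k}$. Let $K:=\{x: x[i]\ge0\text{ for }i\le k\}$.

\smallskip\noindent\emph{Step 1: the new affine function.}
The \emph{candidates} are $A(x):=\Lambda(x)-x[k]/s$, the functions $\ell_j$ for $j<k$, and the \emph{guards}
\begin{align*}
&\tfrac12\bigl(\ell_a(x)+\ell_b(x)+\eta\bar J_{ab}\bigr)-\eta x[k]/s &&\text{for live }a<b,\\
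&\tfrac13\bigl(2\ell_a(x)+A(x)+2\eta\bar J_{ak}\bigr)-\eta x[k]/s &&\text{for live }a.
\end{align*}
By (I1) and (I2), every candidate is at most $\ell_i(p_i)$ at each old point $p_i$.

Let $F$ be the maximum of $A$ and of all the functions $\phi+4\eta$, where $\phi$ ranges over the other candidates. Let $p_k$ minimize $F(x)+\frac1{2s^2}\norm{x-(1-s^2)y_k}^2$ over $K$. The optimality conditions provide a probability vector $\pi$, supported on the candidates whose terms attain $F(p_k)$, and a nonnegative combination $\omega$ of $e_0,\dots,e_k$ with $\omega^\tp p_k=0$, such that
\[
\ell_k(x):=\sum_\phi\pi_\phi\,\phi(x)-\omega^\tp x
\]
satisfies item~1.

Put $w:=\pi_A$, $\bar w:=1-w$, and $t:=p_k[k]/s$. Since $y_k[k]=0$, we have $p_k[k]=s^2v_k[k]\ge s^2\omega[k]$. Together with $\omega[k]\,p_k[k]=0$, this forces $\omega[k]=0$. Therefore
\begin{equation}\label{eq:t}
w\le t=s\,v_k[k]\le w+(\tfrac13+\eta)\bar w\le1 .
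\end{equation}
The old points lie in $K$, so at each of them the new slack satisfies
\begin{equation}\label{eq:old}
\sigma_k\ge w\,\sigma_\Lambda\ge0 .
\end{equation}
At the new point, $\ell_k(p_k)=F(p_k)-4\eta\bar w$. Writing $\sigma_A:=\ell_k(p_k)-A(p_k)$ and comparing $F$ with each of its terms, we find that the slacks at $p_k$ satisfy
\begin{align}
\sigma_j&\ge4\eta w\quad\text{for $j<k$, with equality if }\pi_{\ell_j}>0,\label{eq:s1}\\
\sigma_A&\ge-4\eta\bar w,\quad\text{with equality if }w>0,\label{eq:s2}\\
\sigma_a+\sigma_b&\ge\eta(\bar J_{ab}+8w-2t)\quad\text{for live }a<b,\label{eq:s3}\\
2\sigma_a+\sigma_A&\ge\eta(2\bar J_{ak}+12w-3t)\quad\text{for live }a.\label{eq:s4}
\end{align}

\smallskip\noindent\emph{Step 2: lowering $\Lambda$.}
Subtract $\Delta+\xi x[k]$ from $\Lambda$, where
\[
\Delta:=1-s-\bar w/2,\qquad \xi:=1+\bar w/48 .
\]
This adds $\xi e_k$ to $z$. Denote the resulting slack of $\Lambda$ by $\sigma_\Lambda^+$. At the old points, $\sigma_\Lambda^+=\sigma_\Lambda+\Delta$, and $\Delta\ge2\eta$. At $p_k$, we have $\sigma_\Lambda^+=\sigma_A-t+\Delta+\xi st$. By~\eqref{eq:t},
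\[
\Delta-(1-s)t\ge\bigl((1-s)(\tfrac23-\eta)-\tfrac12\bigr)\bar w\ge4\eta\bar w .
\]
Hence, by~\eqref{eq:s2},
\begin{equation}\label{eq:floor}
\sigma_\Lambda^+\ge\sigma_A+4\eta\bar w\ge0\qquad\text{at }p_k .
\end{equation}
Together with~\eqref{eq:old} and~\eqref{eq:s1}, this proves (I1).

\smallskip\noindent\emph{Step 3: choosing the live indices.}
We establish (I2) in two cases.

\emph{Case 1: $w\ge\frac12$.} Set $w_k:=w$ and keep the old weights. At an old point, the inequalities for old pairs persist. The inequality for a pair $(a,k)$ follows from~\eqref{eq:old} and the old inequality for $\sigma_a+\frac12\sigma_\Lambda$. The inequalities involving $\Lambda$ hold because $\bar J_{a,k+1}\le\bar J_{ak}+1$, $\bar J_{k,k+1}=0$, and $\Delta\ge2\eta$.

At $p_k$, we have $\sigma_A\le0$ by~\eqref{eq:s2}. Thus~\eqref{eq:s4} gives $\sigma_a\ge\eta(\bar J_{ak}+1)$ for every live $a<k$. Since all slacks are nonnegative, this implies (I2).

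\emph{Case 2: $w<\frac12$.} Set $w_k:=0$. We will \emph{retire} at most four live indices by setting their weights to zero. No count $J_{ab}$ increases, so (I2) persists at the old points. At $p_k$, the inequalities involving $\Lambda$ follow from~\eqref{eq:s4} and~\eqref{eq:floor}, because $12w+4\bar w\ge3t$.

It remains to treat pairs at $p_k$. By~\eqref{eq:t}, we have $t<1$ and $t\le w+\frac12$. So~\eqref{eq:s3} gives
\begin{equation}\label{eq:pair}
\sigma_a+\sigma_b\ge\eta\min\{J_{ab}-1,\,1/s-1\}.
\end{equation}
Call a live pair $a<b$ \emph{bad} if $\sigma_a+\sigma_b<\eta\min\{J_{ab},1/s-1\}$. There cannot be two bad pairs with $a<b<a'<b'$. Indeed, we would have $J_{aa'}\ge J_{ab}+1$ and $J_{bb'}\ge J_{a'b'}+1$, and adding~\eqref{eq:pair} for $(a,a')$ and $(b,b')$ would give a contradiction. If there are bad pairs, their largest left endpoint therefore lies in every bad interval $[a,b]$. We retire that index. Each bad pair then loses an endpoint or has its count reduced by one. In terms of the new counts, every remaining pair satisfies
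\[
\sigma_a+\sigma_b\ge\eta\min\{J_{ab},1/s-1\}\ge\eta\rho^2\bar J_{ab},
\]
where we used $1-\rho^2\ge s$. This proves (I2).

We also retire every live $j$ with $\pi_{\ell_j}>0$. If $a<b$ are two such indices, then~\eqref{eq:s1} and~\eqref{eq:s3} give $\bar J_{ab}\le2t<2$ for the original counts. So there are at most three of them.

\smallskip\noindent\emph{Step 4: restoring (I3).}
For each retired $j$, subtract $\rho^{k-j}x[j]/96$ from $\Lambda$. For each $j<k$ that is still live, subtract $\mu w_jx[k]$ from $\ell_j$. These changes only lower the functions on $K$ and leave every value $\ell_i(p_i)$ unchanged, so (I1) and (I2) survive. Invariant (I4) follows from~\eqref{eq:t}, from $\xi\le1.03$, and from the fact that an index is retired only once.

From here on, $\Lambda$, $z$, and the candidates refer to the objects before the update, and $\Lambda^+,z^+$ to those after it. Recall that $\Lambda(z)=\Lambda(0)-\norm z^2$. Step~2 lowers this quantity by $\Delta+\xi^2\le2-s-0.45\bar w$. By (I4), each retirement lowers it by at most $2.06/96+1/96^2<1/40$. Retirements occur only when $\bar w>\frac12$, so
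\begin{equation}\label{eq:drop}
\Lambda^+(z^+)\ge\Lambda(z)-(2-s)=\Lambda(z)-(D_k-D_{k+1}).
\end{equation}

Define $H(\phi):=\Lambda(z)-\phi(z^+)$. All candidates are nonincreasing along $e_0,\dots,e_k$, and $z^+-z$ is a nonnegative combination of these vectors. Hence $H(\ell_j)\ge D_k-w_jE_k$, with the old weight $w_j$. If $j$ is retired, the increase of $z[j]$ contributes a further $w_j/(96s)\ge w_jE_k$ by (I4) and~\eqref{eq:DE}. Thus
\begin{equation}\label{eq:dead}
H(\ell_j)\ge D_k\qquad\text{if $j<k$ is not live after the update.}
\end{equation}
If $j$ remains live, subtracting $\mu w_jx[k]$ lowers its value at $z^+$ by $\mu w_j\xi\ge w_j(E_k-E_{k+1})$. In view of~\eqref{eq:drop}, (I3) holds at time $k+1$ for every $j<k$.

For the new index, it suffices to show that $H(\ell_k)\ge D_k-w_kE_{k+1}$. Since $\omega^\tp z^+\ge0$, we have $H(\ell_k)\ge\sum_\phi\pi_\phi H(\phi)$. By~\eqref{eq:DE},
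\[
H(A)\ge\xi/s\ge D_k-E_{k+1}+2\bar wE_k .
\]
In particular, $H\ge D_k-E_k$ for $A$ and for every old $\ell_j$. Each guard $\phi$ therefore satisfies
\[
H(\phi)\ge D_k-E_k-\frac{2\eta}{3s}+\frac{\eta}{s}\ge D_k,
\]
because $\eta/3=1/96$. In Case~1, these bounds give
\[
H(\ell_k)\ge D_k-wE_{k+1}+(2w-1)\bar wE_k\ge D_k-wE_{k+1}.
\]
In Case~2, $H(A)\ge D_k$, and~\eqref{eq:dead} applies to every $\ell_j$ with $\pi_{\ell_j}>0$. Hence $H(\ell_k)\ge D_k$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:lower}.}
For $k=0,\dots,N-1$, apply Lemma~\ref{lem:step} and return $u_k:=y_k-v_k$. After the method outputs $x_N$, choose a unit vector $e_N$ orthogonal to $x_N$, to all queries, and to $e_0,\dots,e_{N-1}$. All the choices of $e_k$ are possible because $n\ge2N+2$. Using the final state, define
\[
\zeta:=\frac{\rho^N}{\sqrt{2s}},\qquad x_\star:=z+\zeta e_N,\qquad
\ell_\star(x):=\Lambda(x)-\zeta x[N],\qquad \psi:=\max\{\ell_0,\dots,\ell_{N-1},\ell_\star\}.
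\]
Let $f\in\F(1,\kappa)$ be the function that Proposition~\ref{prop:env} associates with $\psi$.

We first locate the minimizer. By~\eqref{eq:DE}, $D_N-E_N\ge\zeta^2$. So (I3) gives
\[
\ell_\star(x_\star)=\Lambda(z)-\zeta^2\ge\ell_j(z)=\ell_j(x_\star)\qquad\text{for all }j<N.
\]
Thus $\nabla\ell_\star=-x_\star$ belongs to $\partial\psi(x_\star)$. Proposition~\ref{prop:env} with $y=v=x_\star$ and $h=0$ shows that $\df(x_\star)=0$.

Next we check the measurements. Let $w_k$ denote the weight given to $k$ when it was created. By (I1), $\psi(p_k)=\ell_k(p_k)$. By item~2 of Lemma~\ref{lem:step}, the final gradient of $\ell_k$ is $-(v_k+h_k)$, where
\[
\norm{h_k}^2\le\mu^2w_k^2\sum_{i>k}\rho^{2i}=\frac{\mu^2w_k^2\rho^{2k+2}}{1-\rho^2}.
\]
Since $y_k[k]=0$, invariant (I4) gives $\norm{u_k}\ge v_k[k]\ge w_k\rho^k/s$. Proposition~\ref{prop:env} now yields
\[
\norm{u_k-\df(y_k)}\le\norm{h_k}\le\frac{\theta}{\rho\sqrt{1-\rho^2}}\,\norm{u_k}.
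\]
By the triangle inequality, \eqref{eq:noise} holds whenever $\delta\ge\theta/(\rho\sqrt{1-\rho^2}-\theta)$. This follows from~\eqref{eq:lower}, because
\[
(1-\rho)\sqrt{1-\rho^2}+\theta\le s\sqrt{2s}+0.02s\le s .
\]
The answers $u_k$ are therefore valid measurements for $f$. As the method is deterministic, they produce exactly the queries and the output used above.

Finally, $\norm{x_N-x_\star}\ge\zeta$ because $x_N[N]=0$. By (I4),
\[
0<\norm{x_\star}^2\le\frac{1.05^2}{1-\rho^2}+\frac1{2s}\le\frac2s .
\]
Hence $\norm{x_N-x_\star}\ge\frac12\rho^N\norm{x_0-x_\star}>0$. \qed

\section{Control design interpretations}

This section is commentary and is not used in the proofs.

\paragraph{Two margins.}
In the Lyapunov inequality of~\cite{rmm}, slowing the method buys a margin proportional to $\norm{v_k}^2$. Inequality~\eqref{eq:diss} shows that the noise acts mainly through $z_{k+1}^\tp r_k$, and the size of $r_k$ is governed by $v_k$. To absorb this product without losing the rate $\rho$, we reserve a margin in both $z_k$ and $v_k$. The tuning~\eqref{eq:params} gives the same coefficient $\nu$ to $\tau\norm{z_k}^2$ and $s^2\norm{v_k}^2$. The rest of the proof of Theorem~\ref{thm:upper} is a small-gain argument in exponentially weighted norms.

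\paragraph{The critical noise level.}
In the lower bound, a new gradient has norm about $\rho^k/s$, while the unrevealed part of $x_\star$ has norm about $\rho^k/\sqrt s$. Their ratio is $\kappa^{1/4}$. Noise of relative size $\kappa^{-1/4}$ can thus conceal a gradient component as large as the whole pull toward $x_\star$ that strong convexity provides.

\section{Robustness to gradient noise}

Let $\rho_\star(\kappa,\delta)$ be the infimum of all $\rho$ for which deterministic first-order methods can guarantee $\norm{x_N-x_\star}\le C\rho^N\norm{x_0-x_\star}$, with $C$ independent of $N$, the dimension, the function $f\in\F(m,L)$, and the noise. For $d\ge0$, let $c(d)\in(0,1]$ solve $c+d\sqrt{c/2}=1$. Explicitly,
\[
c(d)=\tfrac18\bigl(\sqrt{d^2+8}-d\bigr)^2 .
\]

\begin{cor}\label{cor:curve}
Let $\kappa\to\infty$, with $\delta$ depending on $\kappa$.
\begin{enumerate}
\item If $\delta\kappa^{1/4}\to d<\infty$, then every limit point of $\sqrt\kappa\,(1-\rho_\star)$ lies between $c(d)$ and $\max\{c(d),0.99\}$. In particular, $\sqrt\kappa\,(1-\rho_\star)\to c(d)$ when $d\le0.014$.
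\item We have $\sqrt\kappa\,(1-\rho_\star)\to1$ if and only if $\delta\kappa^{1/4}\to0$. In that case,
\[
\rho_\star=1-\frac1{\sqrt\kappa}+(1+o(1))\,\frac{\delta}{\sqrt2\,\kappa^{1/4}} .
\]
\end{enumerate}
\end{cor}

\begin{proof}
Put $\rho=1-cs$. Uniformly for $c$ in a compact subset of $(0,1]$, the right-hand sides of~\eqref{eq:upper} and~\eqref{eq:lower} both equal
\begin{equation}\label{eq:asym}
\kappa^{-1/4}(1-c)\sqrt{2/c}\,\bigl(1+O(\kappa^{-1/4})\bigr).
\end{equation}
The function $(1-c)\sqrt{2/c}$ is strictly decreasing and takes the value $d$ at $c(d)$. For large $\kappa$, Theorem~\ref{thm:upper} therefore applies to every fixed $c\in(0,c(d))$. Theorem~\ref{thm:lower} applies to $c=1$ and to every fixed $c\in(\max\{c(d),0.99\},1)$. Since $c(0.014)>0.99$, item~1 follows.

The equivalence in item~2 follows from item~1, because $\rho_\star$ is nondecreasing in $\delta$ and $c(d)<1$ for $d>0$. For the expansion, apply~\eqref{eq:asym} with $1-c=(1\pm\varepsilon)\delta\kappa^{1/4}/\sqrt2$, where $\varepsilon\in(0,1)$ is arbitrary.
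\end{proof}

\paragraph{What remains open.}
The threshold in item~2 holds without restriction on the size of $\delta$. The exact curve, however, is established only for $d\le0.014$. For larger $d$ our two bounds do not meet, and we do not claim that~\eqref{eq:params} remains optimal. We have not optimized the constant $0.99$. The lower bound is for deterministic methods in high dimension that see only the measurements~\eqref{eq:noise}. It does not cover randomized methods or access to exact function values.

\end{document}
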